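\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,total={6in,9.1in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\bto}{\rightharpoonup}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\ }

\title[A general nonlinearity from small boundary inputs]{Determining a general nonlinearity and the initial data of a wave equation from small boundary inputs}
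\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We recover the nonlinearity and the initial data in the equation $u_{tt}-\Delta u+f(x,t,u)=0$ on a bounded domain of $\R^n$, $n\ge2$. The function $f$ need not be analytic or obey a growth condition, and the initial data need not be small. For every observation time, Dirichlet inputs that are arbitrarily small in $L^\infty\cap H^{n/2}$, with Neumann and final data as output, determine $f$ up to the natural gauge, for all values of $u$ and in the whole causal region. The exponent $n/2$ is sharp. The final data can be dropped if the time exceeds the length of the longest segment in the domain, if $f$ is nowhere affine in $u$, or if $f$ is independent of $t$. In the last case, when $f(x,0)$ is known, the Dirichlet-to-Neumann map determines $f$ and the initial data in the optimal time, twice the inradius. We show that this time does not suffice when $f$ depends on $t$.
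\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The use of linearization in inverse problems for semilinear equations goes back to Isakov \cite{Is}. The derivative of the boundary map at a solution $u$ is the boundary map of a linear equation with potential $\p_sf(\cdot,u)$, so one obtains information on $f$ along the graphs of the available solutions. If no solution is known in advance, a gauge invariance appears. See \cite{JNS,KLL} for elliptic and parabolic equations.

For hyperbolic equations, Kurylev, Lassas and Uhlmann \cite{KLU} discovered that the interaction of small waves gives access to problems which are open in the linear case. Their higher order linearization was used to find Taylor coefficients of the nonlinearity in \cite{FO,HUZ,LUW,LW}, among other works. Recently Chen, Lu and Zhang \cite{CLZ} recovered, in a causal diamond of a Lorentzian $4$-manifold, a nonlinearity which is analytic in $u$ and nowhere linear. Less is known without analyticity. Kian \cite{Ki} determined a general nonlinearity on the lateral boundary and at the initial time. S\'a Barreto and Stefanov \cite{SS} recovered nonlinearities that are odd in $u$, using incoming waves as large as the values to be probed.

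The simultaneous recovery of the nonlinearity and the initial data was studied by Lin, Liu and Liu \cite{LLL}. Their main result, \cite[Theorem 2.2]{LLL}, uses both Neumann and final data. It assumes that the initial data are small, and that $f$ is analytic in $u$, vanishes at $u=0$, and is supported in $t_1\le t\le t_2$. Here $T^*<t_1<t_2<T$ and $T^*=2\max_{\ol\Omega}|x-x_0|$ for some $x_0\notin\ol\Omega$. Qiu, Xu, Ye and Zhou \cite{QXYZ} removed the final data, allowed a large background solution and an interior source, and described the gauge. They still assume analyticity, and they need $2\diam\Omega<t_1<t_2<T-2\diam\Omega$. For quadratic equations on Lorentzian manifolds the gauge was identified in \cite{LLPT}.

We work with the Euclidean wave operator and the whole boundary, as in \cite{LLL,QXYZ}, and obtain the following.
\begin{itemize}
\item[(1)] For every $T>0$ and a general $f$, we characterize exactly what the measurement of \cite{LLL} determines. Inputs that are small in $L^\infty\cap H^{n/2}$ recover $f(x,t,s)$ for all $s\in\R$. This fails for every larger Sobolev exponent.
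\item[(2)] The Dirichlet-to-Neumann (DN) map alone determines $f$, up to the gauge, in the optimal region, provided that $T$ exceeds the length of the longest segment in $\ol\Omega$. No condition on $T$ is needed if $f$ is nowhere affine in $u$ or is independent of $t$.
\item[(3)] If $f(x,t,0)$ is known, the gauge disappears for $T$ larger than twice the circumradius. This time is optimal for centrally symmetric convex domains. If $f$ is independent of $t$, then twice the inradius suffices to recover $f$ and the initial data, and this is optimal for every domain.
\end{itemize}

There are three main ingredients. First, we construct waves that are small on the boundary and take a prescribed value at a prescribed interior point. They are large on so small a set that no blowup occurs, whatever the growth of $f$. Concentrated solutions have been used to localize a nonlinearity in inverse scattering, see \cite{HKV}. Second, we prove a support theorem for integrals over light-like segments. Time-dependent potentials were recovered from light rays, in regions smaller than ours, in \cite{BB,RR}, and microlocal support theorems are proved in \cite{St}. Our proof adapts the moment method known for the X-ray transform \cite{HSSW,Str}. Third, we let a beam interact with its complex conjugate. The product does not oscillate (compare the zeroth harmonic in \cite{SS}), so it is detected on the boundary even if the beam is still inside at time $T$. As a result, two linearizations suffice.

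Section \ref{S2} contains the statements, and Section \ref{S3} the forward theory. In Section \ref{S4} we pass from the gauge relation to the initial data and give the counterexamples. The uniqueness proofs are completed in Section \ref{S5}. The special solutions used along the way are constructed in Appendix \ref{SA}, which is independent of the other proofs.

\section{Statement of main results}\label{S2}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with smooth boundary $\Gamma$ and outer unit normal $\nu$. For $T>0$ put $Q=\Omega\times(0,T)$, $\Sigma=\Gamma\times(0,T)$ and $\Box=\p_t^2-\Delta$. We write $p=(x,t)$ and consider real solutions of
\begin{equation}\label{eq}
\begin{cases}
\Box u+f(x,t,u)=0&\text{in }Q,\\
u=h&\text{on }\Sigma,\\
u(\cdot,0)=\varphi,\quad u_t(\cdot,0)=\psi&\text{in }\Omega.
\end{cases}
\end{equation}
Let $E^k=\bigcap_{l=0}^kC^l([0,T];H^{k-l}(\Omega))$ and fix $m=\lfloor n/2\rfloor+1$. Then $m\ge2$ and $E^m\subset C(\ol Q)$.

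\begin{defi}[Admissible triples]
The triple $(\varphi,\psi,f)$ is \emph{admissible} if $f\in C^m(\ol Q\times\R;\R)$ and \eqref{eq} with $h=0$ has a solution $\wt u\in E^m$.
\end{defi}

No bound on $f$ or its derivatives is assumed as $|s|\to\infty$. For $h\in C_c^\infty(\Sigma)$, problem \eqref{eq} has at most one solution $u^h\in E^m$. When it exists, we define the DN map and the input-output map by
\[
\Lambda(h)=\p_\nu u^h|_\Sigma,\qquad
\Lambda^T(h)=\big(\p_\nu u^h|_\Sigma,\ u^h(\cdot,T),\ u^h_t(\cdot,T)\big).
\]
The inputs are taken from
\[
\cH_\delta=\big\{h\in C_c^\infty(\Sigma;\R):\ \|h\|_{L^\infty(\Sigma)}+\|h\|_{H^{n/2}(\Gamma\times\R)}<\delta\big\},
\]
where $\delta>0$ is arbitrary.

\begin{itemize}
\item \textbf{Inverse problem 1.} What does $\Lambda^T|_{\cH_\delta}$ determine about $(\varphi,\psi,f)$?
\end{itemize}

Throughout, $(\varphi_j,\psi_j,f_j)$, $j=1,2$, are admissible triples. Two maps are said to agree on a set of inputs if they agree at each input of the set for which both are defined. Let $d(x)=\operatorname{dist}(x,\R^n\setminus\Omega)$ and
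\[
D^+=\{(x,t)\in Q:t>d(x)\},\quad D^-=\{(x,t)\in Q:t<T-d(x)\},\quad D=D^+\cap D^-.
\]
Put $w=\wt u_1-\wt u_2$. The \emph{gauge relation} at a point $p$ is
\begin{equation}\label{G}
f_2(p,s)=f_1(p,s+w(p))+\Box w(p)\qquad\text{for all }s\in\R.
\end{equation}
Since $\Box w=f_2(\cdot,\wt u_2)-f_1(\cdot,\wt u_1)$, it is equivalent to
\begin{equation}\label{G'}
\p_sf_1(p,\wt u_1(p)+s)=\p_sf_2(p,\wt u_2(p)+s)\qquad\text{for all }s\in\R.
\end{equation}
To obtain full uniqueness we use two conditions:
\begin{align}
f_1(p,0)&=f_2(p,0)\quad\text{for }p\in Q,\label{src}\\
f_1(p,s)&=f_2(p,s)\quad\text{for }p\in Q\setminus D^+,\ s\in\R.\label{cloak}
\end{align}
The first says that the interior source is known. The second concerns only the region that no input can influence.

\begin{thm}[Recovery by the input-output map]\label{T1}
Let $T,\delta>0$. Then $\Lambda_1^T=\Lambda_2^T$ on $\cH_\delta$ if and only if $\Lambda_1^T(0)=\Lambda_2^T(0)$ and \eqref{G} holds in $D^+$. In this case \eqref{src} implies $f_1=f_2$ in $D^+\times\R$, while \eqref{src} and \eqref{cloak} together imply
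\[
\varphi_1=\varphi_2,\quad\psi_1=\psi_2\ \text{ in }\Omega\qquad\text{and}\qquad f_1=f_2\ \text{ in }Q\times\R.
\]
\end{thm}

\begin{cor}\label{C1}
If $f_j(p,\cdot)$ is real analytic on $\R$ for all $p$ and $j=1,2$, then Theorem \ref{T1} holds with $\cH_\delta$ replaced by an open ball about $0$ for any norm on $C_c^\infty(\Sigma;\R)$.
\end{cor}

This contains \cite[Theorem 2.2]{LLL}, since the triples considered there are admissible and satisfy \eqref{src} and \eqref{cloak}.

\begin{itemize}
\item \textbf{Inverse problem 2.} What remains true without the final data, and how much time is needed?
\end{itemize}

Let $\rho_\Omega=\max d$, let $L_\Omega$ be the greatest length of a segment contained in $\ol\Omega$, and let $R_\Omega$ be the radius of the smallest closed ball containing $\Omega$. Then
\[
2\rho_\Omega\le L_\Omega\le\diam\Omega\le2R_\Omega\le T^*.
\]

\begin{thm}[Recovery up to the gauge by the DN map]\label{T2}
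Let $T,\delta>0$ and suppose that $\Lambda_1=\Lambda_2$ on $\cH_\delta$.
\begin{itemize}
\item[(1)] We have $\p_s^2f_2(p,s)=\p_s^2f_1(p,s+w(p))$ in $D\times\R$, and \eqref{G} holds in the open set
\[
N=\{p\in D:\ f_1(p,\cdot)\text{ is not affine}\}.
\]
\item[(2)] Relation \eqref{G} holds in all of $D$ in each of the following cases: \textup{(a)} $T>L_\Omega$; \textup{(b)} $N$ is dense in $D$; \textup{(c)} $f_1$ and $f_2$ are independent of $t$.
\end{itemize}
Conversely, if $\Lambda_1(0)=\Lambda_2(0)$ and \eqref{G} holds in $D$, then $\Lambda_1=\Lambda_2$ on $C_c^\infty(\Sigma)$.
\end{thm}

\begin{thm}[Simultaneous recovery by the DN map]\label{T3}
Suppose that $\Lambda_1=\Lambda_2$ on $\cH_\delta$ and that \eqref{src} holds.
\begin{itemize}
\item[(1)] If $f_1,f_2$ are independent of $t$, then $f_1(x,s)=f_2(x,s)$ whenever $x\in\Omega$, $d(x)<T/2$ and $s\in\R$. If moreover $T>2\rho_\Omega$, the two triples coincide.
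\item[(2)] For general $f_1,f_2$ and $T>2R_\Omega$ we have $f_1=f_2$ in $D\times\R$. If moreover \eqref{cloak} holds, the two triples coincide.
\end{itemize}
\end{thm}

The regions $D^+$ and $D$ are optimal. By the converse statements, $f$ can be changed outside them without effect on the data, as long as its values on the graph of $\wt u$ are kept. The next theorem concerns the other hypotheses.

\begin{thm}[Non-uniqueness]\label{T4}
In each case below there are two smooth admissible triples with $f_j(\cdot,0)=0$ and the stated properties.
\begin{itemize}
\item[(1)] For $\sigma>n/2$: $f_1\ne f_2$ depend only on $s$, and $\Lambda_1^T(h)=\Lambda_2^T(h)$ whenever $\|h\|_{H^\sigma(\Gamma\times\R)}$ is small enough.
\item[(2)] For any $T$, if \eqref{cloak} is not imposed: $\Lambda_1^T=\Lambda_2^T$ and $\varphi_1\neq\varphi_2$.
\item[(3)] For $T<2\rho_\Omega$: $f_1=f_2=0$, $\Lambda_1=\Lambda_2$, and the initial data differ.
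\item[(4)] If $\Omega$ contains a closed segment of length $T$: $f_1=f_2$, $\Lambda_1=\Lambda_2$, and the initial data differ.
\item[(5)] If $\Omega$ contains a closed segment of length $T>2\rho_\Omega$: $\p_s^2f_j=2$, $\Lambda_1=\Lambda_2$, and $f_1\not\equiv f_2$ in $D\times\R$.
\end{itemize}
\end{thm}

\begin{rmk}
A centrally symmetric convex domain contains closed segments of every length less than $2R_\Omega$. For such domains the time in Theorem \ref{T3}(2) therefore cannot be lowered. For an ellipsoid, the critical time is the shortest axis if $f$ is independent of $t$, and the longest axis in general.
\end{rmk}

\section{Well-posedness of semilinear wave equations}\label{S3}

Write $Q_t=\Omega\times(0,t)$ and $\|r(t)\|_k=\sum_{l\le k}\|\p_t^lr(\cdot,t)\|_{H^{k-l}(\Omega)}$. We use the standard linear theory \cite{KKL,LLT}. For $q\in L^\infty(Q)$ and $e\in L^2(Q)$, the equation $(\Box+q)r=e$ with zero initial and Dirichlet data has a unique solution in $E^1$, and
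\begin{equation}\label{energy}
\|r\|_{E^1}+\|\p_\nu r\|_{L^2(\Sigma)}\le C\|e\|_{L^2(Q)}.
\end{equation}
The speed of propagation is at most one. If $q=0$ and $e\in H^k(Q)$ vanishes for $t<t_*$, where $t_*>0$, then
\begin{equation}\label{high}
r\in E^{k+1},\qquad\|r(t)\|_{k+1}\le C\|e\|_{H^k(Q_t)}.
\end{equation}
We also use Moser's inequality, a consequence of the Gagliardo--Nirenberg inequalities \cite[Chapter 13]{Tay}. For $G\in C^k(\ol Q\times\R^l)$ and $\|b\|_{L^\infty}\le M$,
\begin{equation}\label{moser}
\|G(\cdot,b)\|_{H^k(Q_t)}\le C(G,M,t_*)\big(1+\|b\|_{H^k(Q_t)}\big),\qquad t_*\le t\le T.
\end{equation}

\subsection{Perturbations of large amplitude}
Let $\mathcal X=L^\infty(Q)\cap H^{m-1}(Q)$. We write $b_k\bto b$ if $(b_k)$ is bounded in $\mathcal X$ and converges to $b$ in $L^2(Q)$. By \eqref{moser}, this implies $G(\cdot,b_k)\bto G(\cdot,b)$ for $G\in C^{m-1}$. Since $m-1\le n/2$, it does not imply pointwise convergence.

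\begin{lem}\label{Lwp}
Let $G\in C^{m-1}(\ol Q\times\R^2)$, $M>0$ and $0<t_*<T$. There are $\eps_0,C>0$ with the following property. Suppose that $\|b\|_{\mathcal X}+\|\kappa\|_{\mathcal X}\le M$, that $e=\kappa-G(\cdot,b,0)$ vanishes for $t<t_*$, and that $\|e\|_{L^2(Q)}\le\eps_0$. Then the equation
\[
\Box r+G(\cdot,b,r)=\kappa
\]
with zero initial and Dirichlet data has a solution $r\in E^m$, and
\[
\|r\|_{E^m}\le C,\qquad\|r\|_{L^\infty(Q)}\le C\|e\|_{L^2(Q)}^\vartheta,\qquad\vartheta=1-\frac n{2m}>0.
\]
\end{lem}

\begin{proof}
Let $r_0=0$ and solve $\Box r_{i+1}=\kappa-G(\cdot,b,r_i)$ with zero data. All iterates vanish for $t<t_*$. As long as $\|r_i\|_{L^\infty}\le1$, estimates \eqref{high} and \eqref{moser} give
\begin{align*}
\|r_{i+1}(t)\|_1^2&\le C\|e\|_{L^2}^2+C\int_0^t\|r_i(\tau)\|_1^2\,d\tau,\\
\|r_{i+1}(t)\|_m^2&\le C+C\int_0^t\|r_i(\tau)\|_m^2\,d\tau.
\end{align*}
By induction the left sides are at most $Ce^{Ct}\|e\|_{L^2}^2$ and $Ce^{Ct}$, respectively. The inequality
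\begin{equation}\label{GN}
\|r\|_{L^\infty(\Omega)}\le C\|r\|_{L^2(\Omega)}^\vartheta\|r\|_{H^m(\Omega)}^{1-\vartheta}
\end{equation}
then yields $\|r_{i+1}\|_{L^\infty}\le C\|e\|_{L^2}^\vartheta\le1$ if $\eps_0$ is small. Hence the bounds hold for all $i$. Since $G$ is locally Lipschitz, the iteration converges in $E^1$. The limit solves the equation, obeys the same $L^\infty$ bound and is bounded in $H^m(Q)$. One more application of \eqref{high} and \eqref{moser} gives the assertion about $E^m$.
\end{proof}

\begin{prop}\label{Pwp}\
\begin{itemize}
\item[(1)] Suppose that $u^h$ exists. Let the real functions $V_k\in C^\infty(\ol Q)$ vanish for $t<t_*$ and satisfy $V_k|_\Sigma\in C_c^\infty(\Sigma)$, $V_k\bto0$ and $\Box V_k\bto0$. Then, for large $k$, problem \eqref{eq} is solvable in $E^m$ for all inputs $h+\theta V_k|_\Sigma$, $0\le\theta\le1$. The solutions $u_k$ for $\theta=1$ satisfy
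\[
u_k\bto u^h,\qquad u_k-u^h-V_k\to0\ \text{ uniformly in }\ol Q.
\]
\item[(2)] Let $q_k\bto q$, $g\in C_c^\infty(\Sigma)$ and $\kappa\in C_c^\infty(Q)$. The solutions of $(\Box+q_k)v_k=\kappa$, $v_k|_\Sigma=g$, with zero initial data belong to $E^m$ and converge uniformly to the solution $v$ for the potential $q$. The same holds with zero final data.
\end{itemize}
\end{prop}

\begin{proof}
For (1), apply Lemma \ref{Lwp} with $b=u^h+\theta V_k$, $G(p,b,r)=f(p,b+r)$ and $\kappa=f(\cdot,u^h)-\theta\Box V_k$. Here $e\to0$ in $L^2$ uniformly in $\theta$, and $b+r$ is the required solution.

For (2), let $\wt g$ be a smooth extension of $g$ vanishing near $t=0$. Apply the lemma with $b=q_k$, $G=br$ and a small fixed multiple of $\kappa-(\Box+q_k)\wt g$ as right side. By linearity, $v_k$ is bounded in $E^m$. Since $(\Box+q)(v_k-v)=(q-q_k)v_k\to0$ in $L^2$, the claim follows from \eqref{energy} and \eqref{GN}.
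\end{proof}

\subsection{Linearization}
Suppose that $u^h$ exists and put
\[
q^h=\p_sf(\cdot,u^h)\in\mathcal X\cap C(\ol Q),\qquad a^h=\p_s^2f(\cdot,u^h)\in C(\ol Q).
\]
For real $g\in C_c^\infty(\Sigma)$, let $v$ and $z$ have zero initial data and solve
\begin{equation}\label{lin}
(\Box+q^h)v=0,\quad v|_\Sigma=g;\qquad(\Box+q^h)z=-a^hv^2,\quad z|_\Sigma=0.
\end{equation}

\begin{lem}\label{Llin}
For small $|\eps|$ the solution $u^{h+\eps g}$ exists, and $(u^{h+\eps g}-u^h)/\eps\to v$ uniformly as $\eps\to0$. Moreover,
\[
u^{h+\eps g}=u^h+\eps v+\tfrac12\eps^2z+o(\eps^2)
\]
in $E^1$, and the normal derivatives have the same expansion in $L^2(\Sigma)$.
\end{lem}

\begin{proof}
Proposition \ref{Pwp}(1), applied to $\eps\wt g$, gives existence. It also shows that $u^{h+\eps g}\to u^h$ uniformly, with a bound in $\mathcal X$. The difference quotient $v^\eps$ solves the first problem in \eqref{lin} with the potential $\int_0^1\p_sf(\cdot,u^h+\theta\eps v^\eps)\,d\theta\bto q^h$. Hence $v^\eps\to v$ uniformly by Proposition \ref{Pwp}(2). By Taylor's formula, $(\Box+q^h)\big(2(v^\eps-v)/\eps\big)\to-a^hv^2$ uniformly. Now use \eqref{energy}.
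\end{proof}

\section{Unique determination of initial data}\label{S4}

This section draws the consequences of the gauge relation, which is itself proved in Section \ref{S5}. We begin with the converse statements in Theorems \ref{T1} and \ref{T2}.

\begin{lem}\label{Lconv}
Suppose that $u_1^h$ and $u_2^h$ exist. If \eqref{G} holds in $D^+$, then $u_1^h-u_2^h=w$ in $Q$. If \eqref{G} holds in $D$, then $u_1^h-u_2^h=w$ in $D^-$, and in particular near $\Sigma$. Likewise, the DN map of $\Box+q$, with $q\in L^\infty(Q)$ and zero initial data, depends only on $q|_D$.
\end{lem}

\begin{proof}
Let $r_j=u_j^h-\wt u_j$ and $F_j(p,s)=f_j(p,\wt u_j(p)+s)-f_j(p,\wt u_j(p))$. Then $\Box r_j+F_j(\cdot,r_j)=0$, and $r_j=0$ outside $D^+$ by finite speed of propagation. With a bounded function $c$,
\[
(\Box+c)(r_1-r_2)=(F_2-F_1)(\cdot,r_2).
\]
The right side vanishes outside $D^+$ and wherever \eqref{G} holds. So it vanishes in $Q$ in the first case, and in $D^-$ in the second. The backward cone of a point of $D^-$ meets $Q$ only in $D^-$, and the first two claims follow. For the last one take $F_j=q_js$.
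\end{proof}

We need two unique continuation theorems. Let $v\in H^1_{\rm loc}$ solve $(\Box+c)v=0$ near $p_0$, with $c$ bounded. Let $\Psi$ be smooth with $|\nabla_x\Psi|>|\p_t\Psi|$ at $p_0$, and suppose that $v=0$ where $\Psi>\Psi(p_0)$. Then $v=0$ near $p_0$ in each of the following cases.
\begin{itemize}
\item[(U1)] The Hessian of $\Psi$ at $p_0$ is positive on nonzero light-like vectors \cite[Theorem 28.3.4]{Ho}.
\item[(U2)] The potential $c$ is independent of $t$ (Tataru \cite{Ta}; see also \cite{LL}).
\end{itemize}
The second has a well-known consequence.

\begin{lem}\label{Lcone}
Let $K=\{|x-y|+|t-t_0|<\tau\}$, and let $v\in H^1_{\rm loc}(K)$ solve $(\Box+c(x))v=0$ with $c$ bounded. If $v$ vanishes near the axis $x=y$, then $v=0$ in $K$.
\end{lem}

\begin{proof}
Otherwise, for small $\eta>0$, the function $|x-y|+(\eta^2+(t-t_0)^2)^{1/2}$ attains on $\supp v$ a minimum less than $\tau$, at a point off the axis. This contradicts (U2), applied to the negative of that function.
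\end{proof}

\begin{prop}\label{Pbreak}
Assume \eqref{src} and $\p_\nu w=0$ on $\Sigma$.
\begin{itemize}
\item[(1)] If \eqref{G} holds in $D^+$ and $w=w_t=0$ at $t=T$, then $w=0$ and $f_1=f_2$ over $D^+$.
\item[(2)] If \eqref{G} holds in $D$, and either $T>2R_\Omega$ or $f_1,f_2$ are independent of $t$, then $w=0$ and $f_1=f_2$ over $D$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{G} it suffices to show that $w$ vanishes. Taking $s=0$ in \eqref{G} gives
\begin{equation}\label{weq}
\Box w+cw=0,\qquad c=\int_0^1\p_sf_1(\cdot,\theta w)\,d\theta.
\end{equation}
Extend $w$ and $c$ by zero to $\R^n\times(0,T)$. Since $w$ has zero Cauchy data on $\Sigma$, equation \eqref{weq} holds in $\{d(x)<t<T\}$ in case (1), and in $\widehat D=\{d(x)<t<T-d(x)\}$ in case (2). The first set contains the forward cone, up to time $T$, of each of its points. This proves (1).

Let $T>2R_\Omega$, and choose the origin so that $|x|\le R_\Omega$ in $\Omega$. Take $\theta<1$ close to $1$ and $t_0$ close to $T/2$, so that $R_\Omega/\theta<\min(t_0,T-t_0)$. Put $\Psi=|x|^2-\theta^2(t-t_0)^2$. Since $d(x)\le R_\Omega-|x|$ on $\ol\Omega$, the set $\{\Psi\ge0\}\cap(\ol\Omega\times\R)$ is a compact subset of $\widehat D$. If $\Psi$ were positive somewhere on $\supp w$, a maximum point would contradict (U1). Thus $w=0$ where $\Psi>0$. Varying $t_0$, we find that $w=0$ for $t$ near $T/2$. Finite speed of propagation, in both time directions, gives $w=0$ in $\widehat D$.

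Now let $f_1,f_2$ be independent of $t$, and let $(x,t)\in D$. We claim that $c(x,t)=c(x,T/2)$. This is clear if $f_1(x,\cdot)$ is affine. Otherwise $\p_sf_1(x,\cdot)$ is continuous and not constant, so its periods form a discrete set. By \eqref{G}, the number $w(x,t)-w(x,T/2)$ is such a period. By continuity in $t$ it is zero, which proves the claim. The cones $\{|x-y|+|t-T/2|<T/2\}$, $y\notin\ol\Omega$, lie in $\widehat D$ and cover $D$. Lemma \ref{Lcone} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(1) The free wave $v$ with zero initial data and a boundary value $h$ supported in $t\ge0$ satisfies $\|v\|_{C([0,T];H^k(\Omega))}\le C\|h\|_{H^k(\Gamma\times\R)}$ for all integers $k\ge0$ \cite{LLT}. By interpolation and Sobolev embedding, $\|v\|_{L^\infty}\le C\|h\|_{H^\sigma}$. Take zero initial data, $f_1=0$, and any smooth $f_2(s)\not\equiv0$ vanishing on $[-1,1]$.

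In the other cases the equality of the maps follows from Lemma \ref{Lconv}.

(2) Let $f_1=0$, and let $\wt u_1$ be a smooth free Dirichlet wave which is positive at a point $(x_0,0)$, $x_0\in\Omega$. Let $\zeta\ge0$ be smooth, positive at that point, and supported where $\wt u_1>0$ and $t<d(x)$. Take $\wt u_2=\wt u_1+\zeta$ and $f_2=-(\Box\zeta/\wt u_2)s$, extended by zero.

(3) Take $\wt u_2=0$, and let $\wt u_1$ be a nonzero smooth free wave whose Cauchy data at $t=T/2$ are supported in $\{d>T/2\}$.

(4), (5) Apply Proposition \ref{Ptube} to a thin tube around the segment. It gives real smooth functions $q$ and $w\not\equiv0$ with $(\Box+q)w=0$ and $w=0$ near $\ol\Sigma$. Take $\wt u_1=w$ and $\wt u_2=0$. For (4) let $f_1=f_2=qs$. For (5) let
\[
f_1=qs+s(s-w),\qquad f_2=qs+s(s+w).
\]
In both cases \eqref{G} holds everywhere. The Cauchy data of $w$ are nonzero at every time, and $D\supset\Omega\times(\rho_\Omega,T-\rho_\Omega)$. The assertions follow.
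\end{proof}

\section{Simultaneous recovery of initial data and coefficients}\label{S5}

We use the classes $\cA^\pm$ of beam amplitudes and the notion of an accessible point, both defined at the beginning of Appendix \ref{SA}.

\subsection{A density property}
\begin{thm}\label{Tdense}
Let $\beta\in L^\infty(Q)$.
\begin{itemize}
\item[(1)] If $\int_Q\beta A^2=0$ for all $A\in\cA^+$, then $\beta=0$ in $D^+$.
\item[(2)] If $T>L_\Omega$ and $\int_Q\beta A^2=0$ for all $A\in\cA^+\cap\cA^-$, then $\beta=0$ in $D$.
\end{itemize}
\end{thm}

A \emph{null segment} is a segment $[p,p+\xi]\subset\R^{n+1}$ with $\xi=r(\omega,1)$, $r>0$, $|\omega|=1$. Call it \emph{empty} if it does not meet $\supp\beta$.

\begin{lem}\label{Lray}
Let $\beta\in L^\infty(\R^{n+1})$ vanish in an open set $\cO$. Suppose that, for each $\xi$ as above, the integral of $\beta$ over $[p,p+\xi]$ vanishes for almost every $p$ such that $p,p+\xi\in\cO$. Then emptiness is a locally constant property of null segments with endpoints in $\cO$.
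\end{lem}

\begin{proof}
Fix such a segment, with direction $(\omega_0,1)$ and final time $t'$. Choose balls $B,B'\Subset\cO$ about its endpoints, with $B\subset\{t<t'\}$, and a connected open neighborhood $W\subset\mathbb S^{n-1}$ of $\omega_0$, so that all the segments
\[
\sigma(p,\omega)=\{p+r(\omega,1):0\le r\le t'-t\},\qquad p=(x,t)\in B,\ \omega\in W,
\]
end in $B'$. A null segment near the given one differs from one of these only inside $B'$. So it suffices to show that if one $\sigma(p,\omega)$ is empty, then $\beta=0$ in the open set $B'\cup\bigcup\sigma(p,\omega)$.

Mollification at a small scale preserves the empty segment, the vanishing of $\beta$ in $B\cup B'$ and the vanishing of the integrals over the $\sigma(p,\omega)$. We may therefore assume that $\beta$ is smooth. Define
\[
I_k(p,\omega)=\int_0^{t'-t}r^{-k}\beta(p+r(\omega,1))\,dr,\qquad k\ge0.
\]
The integrand vanishes near both ends, and $I_0=0$. For $e\perp\omega$,
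\[
e\cdot\nabla_\omega I_1=e\cdot\nabla_xI_0=0,\qquad(\p_t+\omega\cdot\nabla_x)I_k=kI_{k+1}.
\]
By the first identity $I_1$ depends only on $p$. Let $Z\subset B$ be the interior of its zero set. If $\sigma(p,\omega)$ is empty for one $\omega$, then $p\in Z$. Conversely, by the second identity all $I_k$ vanish on $Z\times W$. By the Weierstrass theorem in the variable $1/r$, the segment $\sigma(p,\omega)$ is then empty for all $p\in Z$ and $\omega\in W$.

The emptiness of $\sigma(p,\omega)$ is unaffected when $p$ moves inside $B$ parallel to $(\omega,1)$. Hence membership in $Z$ is unaffected too, for every $\omega\in W$. Since $n\ge2$, these vectors span $\R^{n+1}$. As $Z\neq\emptyset$, we conclude that $Z=B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tdense}]
Extend $\beta$ by zero and put $\Omega_e=\R^n\setminus\ol\Omega$. For the amplitudes \eqref{amp},
\[
\int_Q\beta A^2=\int_{\R^n}\alpha(y)^2\int_{t_1}^{t_2}\beta(y+t\omega,t)\,dt\,dy.
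\]
Here $\alpha$ is arbitrary with small support, and the condition $y+T\omega\notin\Gamma$ excludes only a set of measure zero. So Lemma \ref{Lray} applies, with
\[
\cO=(\Omega_e\times(0,\infty))\cup\{t>T\}\ \text{ in case (1)},\qquad\cO=\Omega_e\times(0,T)\ \text{ in case (2)}.
\]

(1) Each point of $D^+$ lies on a null segment from $\Omega_e\times(0,T)$ to $\{t>T\}$. Translate it forward in time. Its endpoints stay in $\cO$, and eventually it is empty. Hence it was empty to begin with.

(2) Call an oriented segment in $\R^n$ \emph{short} if its endpoints are in $\Omega_e$ and its length lies in $(0,T)$. Its lifts to null segments with endpoints in $\cO$ form a connected family, so either all or none of them are empty. In the first case call it \emph{good}. Goodness is locally constant by Lemma \ref{Lray}. A short segment is good if it misses $\ol\Omega$, if it is a subsegment of a good one, or if it is a concatenation of good ones.

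Fix an oriented line $l_0$ and a unit vector $e\perp l_0$, and put $l_a=l_0+ae$. Every segment longer than $L_\Omega$ meets $\Omega_e$, and $L_\Omega<T$. We can therefore cover $l_a\cap\ol\Omega$ by a finite chain of consecutive short segments of $l_a$. For $a'$ near $a$, the translated chain does the same for $l_{a'}$. By the three rules above, all short segments of the line are good if and only if those of the chain are. Thus the statement that all short segments of $l_a$ are good is locally constant in $a$. It is true for large $a$, and hence for $a=0$. So every short segment is good.

Finally, let $(x,t)\in D$ and consider the open subsets of $\mathbb S^{n-1}$
\begin{align*}
W_-&=\{\omega:x-r\omega\in\Omega_e\text{ for some }0<r<t\},\\
W_+&=\{\omega:x+r\omega\in\Omega_e\text{ for some }0<r<T-t\}.
\end{align*}
Both are nonempty because $(x,t)\in D$. They cover the sphere because $\ol\Omega$ contains no segment of length $T$. By connectedness they intersect. Hence $(x,t)$ lies on a lift of a short segment, and so outside $\supp\beta$.
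\end{proof}

\subsection{Time-independent potentials}
The next lemma is a version of Belishev's boundary control theorem \cite{Be,KKL}. We include a proof because we need it in finite time and for non-smooth potentials.

\begin{lem}\label{LBC}
Let $c_1,c_2\in L^\infty(\Omega;\R)$. If the DN maps of $\Box+c_j(x)$ with zero initial data agree on $C_c^\infty(\Sigma)$, then $c_1=c_2$ almost everywhere in $\{x\in\Omega:d(x)<T/2\}$.
\end{lem}

\begin{proof}
Let $v_j^g$ be the solution with real boundary value $g$. Fix $0<t_0<T/2$ and put $\Omega_0=\{x\in\Omega:d(x)<t_0\}$. The function $P_j(t,\tau)=\int_\Omega v_j^g(t)v_j^g(\tau)\,dx$ satisfies
\[
(\p_t^2-\p_\tau^2)P_j=\int_\Gamma\big(\p_\nu v_j^g(t)\,g(\tau)-g(t)\,\p_\nu v_j^g(\tau)\big)\,dS
\]
and vanishes near $t=0$. The right side is independent of $j$, so $P_1(t_0,t_0)=P_2(t_0,t_0)$ by d'Alembert's formula. Thus $J:v_1^g(t_0)\mapsto v_2^g(t_0)$ is a well-defined isometry between subspaces of $L^2(\Omega_0)$.

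Let $y\notin\ol\Omega$, $0<\tau\le t_0$ and $B=\Omega\cap B(y,\tau)$, and let $K$ be as in Lemma \ref{Lcone}. If $g$ is supported in $\Sigma\cap K\cap\{t<t_0\}$, then $v_j^g(t_0)\in L^2(B)$. We claim that these functions are dense in $L^2(B)$. Let $\zeta\in L^2(B)$ be orthogonal to them, and let $\chi$ solve the homogeneous Dirichlet problem for $\Box+c_j$ with $\chi(t_0)=0$, $\chi_t(t_0)=\zeta$. By Green's formula, $\p_\nu\chi=0$ on $\Sigma\cap K\cap\{t<t_0\}$. As $\chi$ is odd in $t-t_0$, this holds on $\Sigma\cap K$. The zero extension of $\chi$ then solves the equation in $K$, and Lemma \ref{Lcone} gives $\zeta=0$.

The sets $B$ cover $\Omega_0$. Hence $J$ extends to a unitary operator on $L^2(\Omega_0)$ which maps each $L^2(B)$ onto itself, and so commutes with $\mathbf 1_B$. Countably many of the sets $B$ separate the points of $\Omega_0$, and therefore generate its Borel $\sigma$-algebra. It follows that $J$ commutes with the indicator of every Borel set, so it is multiplication by a bounded function $\mu$. Lemma \ref{LGO} gives $(\mu-1)A(\cdot,t_0)=0$ for all $A\in\cA^+$, whence $\mu=1$. Thus $v_1^g=v_2^g$ for $t<T/2$. Consequently $(c_1-c_2)v_1^g(t_0)=0$ for all $g$, and $c_1=c_2$ in $\Omega_0$ by density.
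\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}]
The converse statements follow from Lemma \ref{Lconv}. We assume that $\Lambda_1=\Lambda_2$ on $\cH_\delta$ and proceed in six steps.

\step{Step 1. Reaching arbitrary values.}
Let $\cU$ be the set of inputs joined to $0$ by a polygonal path in $\cH_\delta$ along which both problems are solvable in $E^m$. By Lemma \ref{Llin}, the values $u_j^h(p)$ are continuous along such paths. Also $h+\eps g\in\cU$ for $h\in\cU$, real $g\in C_c^\infty(\Sigma)$ and small $|\eps|$. Hence the solutions $v_j,z_j$ of \eqref{lin} satisfy
\begin{equation}\label{dn}
\p_\nu v_1=\p_\nu v_2,\qquad\p_\nu z_1=\p_\nu z_2\qquad\text{on }\Sigma.
\end{equation}
Let $h\in\cU$ and $s\in\R$, and let $p\in D^+$ be accessible. Take $V_k$ from Lemma \ref{Lfocus}, focused at $p$, and put $h_k=h+sV_k|_\Sigma$. By Proposition \ref{Pwp}(1), $h_k\in\cU$ for large $k$ and
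\begin{equation}\label{reach}
u_j^{h_k}(p)\to u_j^h(p)+s,\qquad q_j^{h_k}\bto q_j^h,\qquad j=1,2.
\end{equation}

\step{Step 2. The first order linearization.}
Let $h\in\cU$ and $A\in\cA^+$, and let $v_{j,\lambda}$ be the solutions of Lemma \ref{LGO} for the potentials $q_j^h$. Their difference $r_\lambda=v_{1,\lambda}-v_{2,\lambda}$ tends to zero in $L^2(Q)$ and solves $(\Box+q_2^h)r_\lambda=(q_2^h-q_1^h)v_{1,\lambda}$. It has zero Cauchy data on $\Sigma$ and at $t=0$. Suppose that either $\Lambda_1^T=\Lambda_2^T$ on $\cH_\delta$, or $A\in\cA^-$. Then Green's formula has no terms at $t=T$, and
\[
\int_Q(q_2^h-q_1^h)\,v_{1,\lambda}\,Ae^{-\ii\lambda(t-x\cdot\omega)}=\int_Qr_\lambda\,e^{-\ii\lambda(t-x\cdot\omega)}(\Box+q_2^h)A.
\]
Letting $\lambda\to\infty$ gives $\int_Q(q_2^h-q_1^h)A^2=0$. By Theorem \ref{Tdense}, $q_1^h=q_2^h$ in $D^+$ if the input-output maps agree, and in $D$ if $T>L_\Omega$. Apply this to the inputs $h_k$ of Step 1, with $h=0$. By \eqref{reach} we obtain \eqref{G'} at the accessible points of $D^+$, respectively $D$, and then at all points by continuity. This proves the equivalence in Theorem \ref{T1} and case (a) of Theorem \ref{T2}.

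\step{Step 3. The second order linearization.}
Now $T$ is arbitrary and only the DN maps are used. Let $g'\in C_c^\infty(\Sigma)$, and let $\kappa\in C_c^\infty(Q)$ be such that
\begin{equation}\label{kappa}
\int_Q\kappa\,(u_1^h-u_2^h)\quad\text{is independent of }h\in\cU.
\end{equation}
For instance, $\kappa=0$ is allowed. For $h\in\cU$, let $Y_j^h\in E^m$ solve
\begin{equation}\label{back}
(\Box+q_j^h)Y_j^h=\kappa,\qquad Y_j^h|_\Sigma=g',\qquad Y_j^h=\p_tY_j^h=0\ \text{ at }t=T.
\end{equation}
Green's formula and \eqref{lin} give
\begin{align}
\int_\Sigma g\,\p_\nu Y_j^h&=\int_\Sigma g'\p_\nu v_j-\int_Q\kappa v_j,\label{green1}\\
\int_Qa_j^hY_j^hv_j^2&=\int_\Sigma g'\p_\nu z_j-\int_Q\kappa z_j.\label{green2}
\end{align}
By \eqref{dn}, \eqref{kappa} and Lemma \ref{Llin}, the right sides are independent of $j$. Use \eqref{green2} for the real and imaginary parts of $v_{j,\lambda}$ and add the results. Since $|v_{j,\lambda}|^2\to A^2$ in $L^1(Q)$,
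\[
\int_Q(a_1^hY_1^h-a_2^hY_2^h)A^2=0\qquad\text{for all }A\in\cA^+.
\]
Here $A$ need not vanish at $t=T$. So Theorem \ref{Tdense}(1) applies, and $a_1^hY_1^h=a_2^hY_2^h$ in $D^+$.

Replace $h$ by $h_k$. By \eqref{reach} and Proposition \ref{Pwp}(2), $Y_j^{h_k}\to Y_j^h$ uniformly. We obtain, first at accessible points and then by continuity,
\begin{equation}\label{key}
\p_s^2f_1(p,u_1^h(p)+s)\,Y_1^h(p)=\p_s^2f_2(p,u_2^h(p)+s)\,Y_2^h(p),\qquad p\in D^+,\ s\in\R.
\end{equation}

\step{Step 4. The set where the equation is nonlinear.}
Take $\kappa=0$, and let $Y_j^h$ be the solutions of Lemma \ref{LGO} with zero final data and amplitude $A\in\cA^-$. This is allowed because \eqref{key} is linear in $g'$. The points where some such $A$ is nonzero are dense in $D^-$. Letting $\lambda\to\infty$, we find
\begin{equation}\label{second}
\p_s^2f_1(p,u_1^h(p)+s)=\p_s^2f_2(p,u_2^h(p)+s),\qquad p\in D,\ s\in\R.
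\end{equation}
For $p\in N$ this quantity is nonzero for some $s$. Thus \eqref{key} gives
\begin{equation}\label{YY}
Y_1^h=Y_2^h\quad\text{in }N
\end{equation}
for every $g'$ and every $\kappa$ satisfying \eqref{kappa}. Since $N$ is open, \eqref{back} implies $(q_1^h-q_2^h)Y_1^h=0$ in $N$. Using the same beams once more, we get $q_1^h=q_2^h$ in $N$. Integration of \eqref{second} in $s$ now yields
\begin{equation}\label{first}
\p_sf_1(p,u_1^h(p)+s)=\p_sf_2(p,u_2^h(p)+s),\qquad p\in N,\ s\in\R,\ h\in\cU.
\end{equation}
For $h=0$, identities \eqref{second} and \eqref{first} prove Theorem \ref{T2}(1). Case (b) follows by continuity.

\step{Step 5. Time-independent nonlinearities.}
In case (c) the potentials $q_j^0$ may still depend on $t$, through $\wt u_j$. We remove this dependence by using $N$ as a set of interior sources and receivers.

By \eqref{first}, for $p\in N$ the number $u_1^h(p)-u_2^h(p)-w(p)$ is a period of the nonconstant function $\p_sf_1(p,\cdot)$. It is continuous along polygonal paths in $\cU$ and vanishes for $h=0$, so it always vanishes. Hence every $\kappa\in C_c^\infty(N)$ satisfies \eqref{kappa}. By \eqref{YY} and \eqref{green1},
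\begin{equation}\label{interior}
Y_1^0=Y_2^0\ \text{ in }N,\qquad\p_\nu Y_1^0=\p_\nu Y_2^0\ \text{ on }\Sigma.
\end{equation}
By \eqref{energy} and density, this holds for all $\kappa\in L^2(N)$, the solutions being taken in $E^1$.

Put $c_j(x)=q_j^0(x,T/2)$. If $(x,t)\in N$, then $(x,T/2)\in N$. So the function $b=\mathbf 1_N(q_j^0-c_j)$ is independent of $j$. If $(x,t)\in D\setminus N$, then both $f_j(x,\cdot)$ are affine by \eqref{second}, and $q_j^0(x,t)=c_j(x)$. Therefore
\begin{equation}\label{frozen}
q_j^0-b=c_j\quad\text{in }D.
\end{equation}
Let $Y$ solve $(\Box+q_1^0-b)Y=0$ with boundary value $g'$ and zero final data, and take $\kappa=bY\in L^2(N)$ in \eqref{back}. Then $Y_1^0=Y$. By \eqref{interior} we also have $\kappa=bY_2^0$, so that $(\Box+q_2^0-b)Y_2^0=0$. The second identity in \eqref{interior} now says that the operators $\Box+q_j^0-b$ have the same DN map for zero final data.

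The reflection $t\mapsto T-t$ preserves $D$. By \eqref{frozen} and Lemma \ref{Lconv}, the operators $\Box+c_j$ therefore have the same DN map. Lemma \ref{LBC} and \eqref{frozen} give $q_1^0=q_2^0$ in $D$. Together with \eqref{second}, this is \eqref{G'} in $D$. Theorem \ref{T2} is proved.

\step{Step 6. The nonlinearity and the initial data.}
Assume \eqref{src}. Proposition \ref{Pbreak} gives $w=0$ and $f_1=f_2$ over $D^+$ in Theorem \ref{T1}, and over $D$ in Theorem \ref{T3}. In part (2) of the latter we use $2R_\Omega\ge L_\Omega$. Under the additional hypotheses of each statement, we then have $f_1=f_2$ for $t\le t_0$ and $w=w_t=0$ at $t=t_0$. Here $t_0=T$ in Theorem \ref{T1} and $t_0=T/2$ in Theorem \ref{T3}. In $Q_{t_0}$ the function $w$ solves a homogeneous linear Dirichlet problem with a bounded potential. Hence it vanishes there, and $(\varphi_1,\psi_1)=(\varphi_2,\psi_2)$.
\end{proof}

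\begin{proof}[Proof of Corollary \ref{C1}]
Only the derivation of \eqref{G'} changes. For real $g$ and small $|\eps|$, the first part of Step 2 gives $q_1^{\eps g}=q_2^{\eps g}$ in $D^+$. The derivatives $\p_\eps u_j^{\eps g}$ vanish outside $D^+$, so they solve the same linear problem and coincide. Thus $s(\eps)=u_j^{\eps g}(p)-\wt u_j(p)$ is independent of $j$, and for $p\in D^+$ the equality in \eqref{G'} holds at $s=s(\eps)$. By Lemma \ref{LGO}, for a dense set of points $p\in D^+$ there is a $g$ with $s'(0)\neq0$. At these points the equality holds on an interval, and so on $\R$ by analyticity. Continuity in $p$ finishes the proof.
\end{proof}

\noindent$\bullet$ \textbf{Conclusion.}
\begin{itemize}
\item[(1)] Inverse problem 1 is settled for all admissible triples, all domains and all times. Inverse problem 2 is settled up to the gauge, for all times, if $f$ is independent of $t$ or nowhere affine, and for every $f$ if $T>L_\Omega$.
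\item[(2)] We have not proved \eqref{G} in $D\setminus\ol N$ when $T\le L_\Omega$ and $f$ depends on $t$. This case contains the recovery of a time-dependent potential in the linear wave equation from a short time DN map.
\item[(3)] For time-dependent $f$, the critical time in Theorem \ref{T3}(2) lies between the supremum of the lengths of segments in $\Omega$ and $2R_\Omega$. We do not determine it when these two numbers differ.
\end{itemize}

\appendix
\section{Geometrical optics solutions}\label{SA}

\subsection{Beams}
Let $\cA^+$ be the set of real $A\in C^\infty(\ol Q)$ which satisfy $(\p_t+\omega\cdot\nabla)A=0$ for some $\omega\in\mathbb S^{n-1}$ and vanish near $(\ol\Omega\times\{0\})\cup(\Gamma\times\{T\})$. Let $\cA^-$ be its image under $t\mapsto T-t$.

Let $0<t_1<t_2$, $t_1<T$ and $y_0+t_1\omega\notin\ol\Omega$. Suppose that either
\[
t_2<T\ \text{ and }\ y_0+t_2\omega\notin\ol\Omega,\qquad\text{or}\qquad t_2\ge T\ \text{ and }\ y_0+T\omega\notin\Gamma.
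\]
If $\alpha\in C_c^\infty(\R^n;\R)$ is supported close enough to $y_0$, then
\begin{equation}\label{amp}
A(x,t)=\mathbf 1_{[t_1,t_2]}(t)\,\alpha(x-t\omega)
\end{equation}
is smooth on $\ol Q$ and belongs to $\cA^+$. In the first case it also belongs to $\cA^-$.

Call a point of $Q$ \emph{accessible} if it has the form $(y_0+t\omega,t)$, $t_1<t<t_2$, for such a choice. For each $t$, the point $(x,t)$ is accessible for almost every $x$ with $(x,t)\in D^+$. Indeed, if $(x_0,t)\in D^+$, there are $\omega$ and $t_1\in(0,t)$ such that $x-(t-t_1)\omega\notin\ol\Omega$ for all $x$ near $x_0$. With $t_2=T$, the remaining condition $x+(T-t)\omega\notin\Gamma$ excludes only a set of measure zero.

\begin{lem}\label{LGO}
Let $q\in L^\infty(Q)$ and $A\in\cA^+$, with direction $\omega$. The solution of $(\Box+q)v_\lambda=0$ with zero initial data and boundary value $Ae^{\ii\lambda(t-x\cdot\omega)}|_\Sigma\in C_c^\infty(\Sigma)$ satisfies
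\[
v_\lambda-Ae^{\ii\lambda(t-x\cdot\omega)}\to0\quad\text{in }C([0,T];L^2(\Omega))\ \text{ as }\lambda\to\infty.
\]
The same holds for $A\in\cA^-$ and zero final data.
\end{lem}

\begin{proof}
The remainder has zero data and the source $-e^{\ii\lambda(t-x\cdot\omega)}(\Box+q)A$, which tends to zero weakly in $L^2(Q)$. By \eqref{energy}, the solution operator is compact from $L^2(Q)$ to $C([0,T];L^2(\Omega))$.
\end{proof}

\subsection{Focusing waves}
\begin{lem}\label{Lfocus}
Let $p_0=(x_0,t_0)$ be accessible. There are real $V_k\in C^\infty(\ol Q)$, vanishing in a fixed neighborhood of $(\ol\Omega\times\{0\})\cup(\Gamma\times\{T\})$, such that
\[
V_k(p_0)=1,\qquad V_k\bto0,\qquad\Box V_k\bto0,\qquad\|V_k\|_{L^\infty(\Sigma)}+\|V_k|_\Sigma\|_{H^{n/2}(\Gamma\times\R)}\to0.
\]
\end{lem}

\begin{proof}
Take $A$ as in \eqref{amp} with $\alpha=1$ near $y_0$. Then $A(p_0)=1$, and the compact set $\supp dA\subset\ol Q$ misses the line $p_0+\R(\omega,1)$. So it misses $p_0+\R(\omega',1)$ for all $\omega'$ in a closed neighborhood $W$ of $\omega$. Choose $\gamma\in C_c^\infty(\R^n)$ with $\int\gamma=1$, supported where $1<|\xi|<2$ and $\xi/|\xi|\in W$. Define
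\[
U(x,t)=\operatorname{Re}\int e^{\ii(x\cdot\xi-t|\xi|)}\gamma(\xi)\,d\xi,\qquad U_l(p)=U(2^l(p-p_0)),\qquad V_k=\frac Ak\sum_{l=1}^kU_l.
\]
Then $\Box U_l=0$, $V_k(p_0)=1$ and $|V_k|\le C$. By Plancherel's theorem, $\|U_l\|_{H^i(Q)}\le C2^{l(i-n/2)}$ for integers $i\ge0$. Since $m-1\le n/2$, this gives $V_k\bto0$. On $\supp dA$ the phase in the integral for $U_l$ has no critical point in $\supp\gamma$. Hence $\Box(AU_l)=[\Box,A]U_l$ is $O(2^{-l})$ with all derivatives, and $\Box V_k\bto0$.

In polar coordinates, each derivative $\p^\beta U$ is the real part of $\int_1^2e^{-\ii tr}M_\beta(x,r)\,dr$. Stationary phase on the sphere gives $|M_\beta|\le C|x|^{-(n-1)/2}$. Therefore
\[
\|\p^\beta U(x,\cdot)\|_{L^2(\R)}+\|\p^\beta U(x,\cdot)\|_{L^\infty(\R)}\le C|x|^{-(n-1)/2}.
\]
Since $|x-x_0|\ge d(x_0)>0$ on $\Gamma$, the functions $g_l=AU_l|_\Sigma$ satisfy
\[
\|g_l\|_{L^\infty}\le C2^{-l(n-1)/2},\qquad\|g_l\|_{H^i(\Gamma\times\R)}\le C2^{l(i-n/2)},\quad i=0,1,2,\dots
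\]
The first bound gives $\|V_k\|_{L^\infty(\Sigma)}\le C/k$. For $l\le l'$, the second gives
\[
|(g_l,g_{l'})_{H^{n/2}}|\le\|g_l\|_{H^n}\|g_{l'}\|_{L^2}\le C2^{-(l'-l)n/2}.
\]
Summing over $l$ and $l'$, we obtain $\|V_k|_\Sigma\|_{H^{n/2}}^2\le C/k$.
\end{proof}

\subsection{A real wave confined to a tube}
The following construction uses the idea of Alinhac and Baouendi \cite{AB} of superposing waves of increasing frequency. Their potentials are complex. Real examples, across a hyperplane, were obtained by Liao, L\"u and Zhang \cite{LLZ}. We need a real example supported in a thin tube, and we make the potential real by solving a transport equation.

\begin{prop}\label{Ptube}
For any $T,\eta>0$ there are real $q,w\in C^\infty(\R^n\times[0,T])$, supported in $\{|x-te_1|\le\eta\}$, such that $w\not\equiv0$ and $(\Box+q)w=0$.
\end{prop}

\begin{proof}
By scaling we may take $\eta=1$. Put $X=x-te_1$, and $\ell=(1-|X|^2)^{-1}$ for $|X|<1$. Choose $\alpha\in C_c^\infty((-0.4,0.4))$ equal to $1$ on $[-0.3,0.3]$, and $\chi\in C_c^\infty((-1,1))$ equal to $1$ on $[-0.9,0.9]$. For integers $k\ge k_0$, with $k_0$ large, let $A_k=\alpha(\ell-k)$ and $\chi_k=\chi(\ell-k)$, extended by zero. We modify $\chi_{k_0}$ to be $1$ where $\ell\le k_0$. Derivatives of order $i$ of these functions are $O(k^{2i})$. In particular,
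\begin{equation}\label{hatA}
|\widehat A_k(\xi)|\le C_i(1+|\xi|/k^2)^{-i}\qquad\text{for all }i.
\end{equation}
A sequence of functions is called \emph{negligible} if each derivative is $O(k^{-i})$ for every $i$.

Let $\mu_k(\xi)=|k^6e_1+\xi|-k^6-\xi_1$ and
\[
\Phi_k=e^{\ii k^6X_1}a_k,\qquad a_k(X,t)=(2\pi)^{-n}\int e^{\ii X\cdot\xi-\ii t\mu_k(\xi)}\widehat A_k(\xi)\,d\xi.
\]
Then $\Box\Phi_k=0$, and each derivative of $\Phi_k$ grows at most polynomially in $k$. We have $0\le\mu_k\le|\xi|^2/k^6$ on $\R^n$, and $\mu_k$ is holomorphic and uniformly bounded in the complex ball $|\xi|<k^3$. For $J>2l$, the function $\p_t^le^{-\ii t\mu_k(\xi)}$ therefore differs from its Taylor polynomial of degree $J-1$ at $\xi=0$ by $O((|\xi|/k^3)^J)$ on $\R^n$. That polynomial acts on $A_k$ as a differential operator, with constant term $1$ if $l=0$ and $0$ otherwise. By \eqref{hatA}, it follows that $a_k-A_k$ is negligible on the set where $A_k$ is locally constant.

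The sum $\Phi=\sum_{k\ge k_0}2^{-k}\chi_k\Phi_k$ is smooth and supported in $|X|\le1$. In the zone $Z_k=\{|\ell-k|<0.3\}$ only the terms with indices $k$ and $k\pm1$ contribute, and there $A_k=\chi_k=1$ and $A_{k\pm1}=0$. Hence
\[
\Phi=2^{-k}\exp(\ii k^6X_1+\gamma_k),\qquad\Box\Phi=\eps_k\Phi\qquad\text{in }Z_k,
\]
with negligible complex functions $\gamma_k$ and $\eps_k$. Since $\Box\Phi=\sum2^{-k}[\Box,\chi_k]\Phi_k$, the function $\eps_k$ is supported in $|\ell-k|\le0.1$, and $\Box\Phi=0$ outside the zones.

Write $\langle da,db\rangle=a_tb_t-\nabla a\cdot\nabla b$ in the variables $(x,t)$. For real $\beta_k$ we have in $Z_k$
\begin{equation}\label{quot}
\frac{\Box(e^{\beta_k}\Phi)}{e^{\beta_k}\Phi}=\eps_k-2\ii k^6(\p_t+\p_{x_1})\beta_k+2\langle d\gamma_k,d\beta_k\rangle+\Box\beta_k+\langle d\beta_k,d\beta_k\rangle.
\end{equation}
This is real precisely when
\[
(\p_t+\p_{x_1})\beta_k-k^{-6}\langle d\operatorname{Im}\gamma_k,d\beta_k\rangle=\tfrac12k^{-6}\operatorname{Im}\eps_k.
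\]
The vector field on the left is a negligible perturbation of $\p_t+\p_{x_1}$, which annihilates $\ell$. For large $k_0$, its integral curves through $\supp\eps_k$ thus stay in $|\ell-k|<0.2$ for $0\le t\le T$. Integrating along them from $t=0$, we obtain a negligible solution $\beta_k$ supported in $|\ell-k|\le0.2$.

Define $-q$ by \eqref{quot} in each $Z_k$, and set $q=0$ elsewhere. Both $q$ and $\beta=\sum\beta_k$ are sums of real negligible terms with disjoint supports, so they are smooth. Moreover $(\Box+q)(e^\beta\Phi)=0$. The function $w=\operatorname{Re}(e^\beta\Phi)$ does not vanish identically in $Z_k$, and it has the required properties.
\end{proof}

\end{document}
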